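\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{step}{Step}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Ku}{K^\times}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\conj}[1]{\overline{#1}}

\title{Primitive Nonsymmetric Translation Schemes with Three Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orders of the finite abelian groups that carry a primitive nonsymmetric translation association scheme with three classes.
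Such schemes are known to exist on certain $2$-groups, and not to exist on groups of order $p^2$ with $p$ prime.
We show that there is one on some abelian group of order $v$ if and only if either $v=4^n$ with $n\geq 3$, or $v=p^m$, where $p\equiv 3\pmod 4$ is prime and $m$ is neither a prime nor a power of $2$.
When $v$ is odd, we find all possible character tables and construct a scheme for each of them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G$ is an additively written abelian group of finite order $v$, and $\wh{G}$ is its group of complex characters, with principal character $\chi_0$.
An element of the group algebra $\C[G]$ is written $X=\sum_{z\in G}X_z[z]$, and a subset of $G$ is identified with the sum of its elements.
For $\chi\in\wh{G}$ we put $\chi(X)=\sum_{z}X_z\chi(z)$.

A {\it translation scheme} on $G$ is a partition of $G\setminus\{0\}$ into nonempty {\it classes} that are permuted by negation and that, together with $[0]$, span a subalgebra of $\C[G]$.
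This is the same thing as a Schur ring over $G$, or an association scheme on which $G$ acts regularly.
We call $v$ the {\it order} of the scheme.
The scheme is {\it nonsymmetric} if negation moves some class, and {\it primitive} if no nontrivial proper subgroup of $G$ is a union of $\{0\}$ and classes.

A nonsymmetric translation scheme with two classes is a skew Hadamard difference set together with its negative.
The orders that occur in this case are known from Paley's construction \cite{Paley} and the necessary conditions in \cite{Johnson,Camion-Mann}.
\begin{theorem}[Paley, 1933; Johnson, 1966; Camion--Mann, 1972]\label{thm:two}
There is a nonsymmetric two-class translation scheme of order $v$ if and only if $v$ is a prime power with $v\equiv 3\pmod 4$.
\end{theorem}

The next case is that of three classes.
These must have the form $D$, $-D$, and $S=-S$, and then $D\cup -D$ is the connection set of a strongly regular Cayley graph.
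Imprimitive examples are easy to find: take for $D$ a skew Hadamard difference set in a proper subgroup.
Primitive examples are scarce, even among association schemes with no regular abelian group.
Their parameters have been studied in \cite{Bannai-Song,Song,Goldbach-Claasen}, and small cases have been searched by computer in \cite{Jorgensen}.
An infinite family was obtained in \cite{Liebler-Mena} from rings of characteristic $4$; see \cite{Ito-Munemasa-Yamada,JMa} for further schemes on these rings.
\begin{theorem}[Liebler--Mena, 1988]
There are infinitely many primitive nonsymmetric three-class translation schemes whose order is a power of $2$.
\end{theorem}
All the examples in the literature known to us have even order.
Feng and Momihara \cite{Feng-Momihara} took up the existence problem for prime power orders, and their results include the following.
\begin{theorem}[Feng--Momihara, 2015]
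If $p$ is prime, then there is no primitive nonsymmetric three-class translation scheme of order $p^2$.
\end{theorem}
Our main result settles the existence problem for every order, and so does for three classes what Theorem \ref{thm:two} does for two.
\begin{theorem}\label{thm:main}
There is a primitive nonsymmetric three-class translation scheme of order $v$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $v=4^n$ with $n\geq 3$, or
\item $v=p^m$, where $p\equiv 3\pmod 4$ is prime and the positive integer $m$ is neither a prime nor a power of $2$.
\end{enumerate}
\end{theorem}
Here $1$ counts as a power of $2$.
The strongly regular graph alone does not force $v$ to be a prime power, since primitive strongly regular Cayley graphs exist on other abelian groups \cite{Polhill}.

For odd orders we prove more.
The intersection numbers of the scheme are determined by $v$, $|D|$, and the numbers $\chi(D)$ for $\chi\neq\chi_0$, which we call the {\it character values}.
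Every translation scheme on $G$ also has a dual scheme on $\wh{G}$, which is recalled in Section \ref{sec:values}.
\begin{theorem}\label{thm:odd}
Let $p\equiv 3\pmod 4$ be prime, let $j\geq 1$ and $t\geq 3$ be odd integers, and let $s>j$ be an integer.
Put
\[
Q=p^s,\qquad R=Q^{(t-1)/2},\qquad d=\frac{p^j-1}{2},\qquad e=d\cdot\frac{R-1}{Q-1}.
\]
Then the elementary abelian group of order $Q^t$ carries a primitive nonsymmetric three-class translation scheme with $|D|=d(Q^t-1)/(Q-1)$ and character values
\begin{equation}\label{eq:values}
e+Rd\qquad\text{and}\qquad e+R\cdot\frac{-1\pm\sqrt{-p^j}}{2}.
\end{equation}
Conversely, if a primitive nonsymmetric three-class translation scheme has odd order, then either it or its dual has this order, this value of $|D|$, and these character values, for some such $p$, $j$, $t$, and $s$.
\end{theorem}
The smallest odd order is therefore $729$, where we obtain $|D|=91$ and the character values $10$ and $(-7\pm 9\sqrt{-3})/2$.
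We do not determine which groups of an admissible order carry a scheme, nor all the possible values of $|D|$ when $v=4^n$.

Section \ref{sec:values} derives moment equations for the character values, and Section \ref{sec:numbers} uses them to identify the field that these values generate.
In Section \ref{sec:hall} we show that $v$ is a prime power, and in Section \ref{sec:power} we solve the equations for prime powers.
Section \ref{sec:constructions} supplies the schemes and completes the proofs of Theorems \ref{thm:main} and \ref{thm:odd}.

\section{Character values}\label{sec:values}

In this section we express the defining property of our schemes in terms of characters.
Let $D$ be a nonempty subset of $G$ with $D\cap -D=\emptyset$, where $-D=\{-z:z\in D\}$.
Put
\[
T=D\cup -D,\qquad S=G\setminus(T\cup\{0\}),\qquad F=\sum_{z\in D}\bigl([z]-[-z]\bigr),
\]
and assume that $S$ is nonempty.
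We say that $D$ {\it defines a scheme} if $D$, $-D$, and $S$ are the classes of a translation scheme.
Let $\cA$ be the span of $[0]$ and these three sets.

The Fourier transform of $X\in\C[G]$ is $\wh{X}=\sum_\chi\chi(X)[\chi]\in\C[\wh{G}]$.
We regard $G$ as the character group of $\wh{G}$, so that $z(Y)=\sum_\chi Y_\chi\chi(z)$ for $z\in G$ and $Y\in\C[\wh{G}]$.

\begin{lemma}\label{lem:three}
The set $D$ defines a scheme if and only if $\chi(D)$ takes exactly three values as $\chi$ runs through the nonprincipal characters.
If it does, and $0<\chi(T)<|T|$ for some $\chi\neq\chi_0$, then the scheme is primitive.
\end{lemma}
\begin{proof}
The dimension of the algebra generated by $\cA$ is the number of distinct restrictions of characters to $\cA$.
Since $G\in\cA$, the restriction of $\chi_0$ differs from all the others.
For $\chi\neq\chi_0$ the restriction is determined by $\chi(D)$, because $\chi(-D)=\conj{\chi(D)}$ and $\chi(G)=0$.
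As $\dim\cA=4$, the first claim follows.

If the scheme is imprimitive, then $T\cup\{0\}$ or $S\cup\{0\}$ is a subgroup.
For $\chi\neq\chi_0$ we then have $\chi(T)\in\{-1,|T|\}$ or $\chi(T)\leq 0$, respectively.
\end{proof}

Suppose from now on that $D$ defines a scheme.
The Galois group of the $v$th cyclotomic field permutes the three character values.
They are not all real, because $F\neq 0$.
So they consist of a nonreal number $\lambda$, its conjugate, and a real number.
The Galois group is abelian, so it fixes the real value and preserves $\{\lambda,\conj{\lambda}\}$.
This justifies the following notation.

\begin{notation}\label{not:main}
We write the character values as
\[
\lambda=\frac{\theta+\sqrt{-\Delta}}{2},\qquad \conj{\lambda}=\frac{\theta-\sqrt{-\Delta}}{2},\qquad\text{and}\qquad\frac{\tau}{2},
\]
where $\theta,\tau,\Delta\in\Z$, with $\tau$ even and $\Delta>0$.
We put $\delta=\theta-\tau$, $k=|T|$, and $\ell=|S|=v-1-k$.
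Let $D^*$ and $S^*$ be the sets of nonprincipal characters with $\chi(D)=\lambda$ and $\chi(D)=\tau/2$, respectively.
\end{notation}

The Fourier transform maps $\cA$ onto the span of $[\chi_0]$, $D^*$, $(D^*)^{-1}$, and $S^*$.
Since $\cA$ is closed under coefficientwise multiplication, this span is a subalgebra of $\C[\wh{G}]$.
So $D^*$ defines a scheme on $\wh{G}$, the {\it dual scheme}, whose own dual has the classes $D$, $-D$, and $S$.
The transform of a subgroup is a multiple of its annihilator, so the dual of a primitive scheme is primitive.
We use a star for all objects attached to the dual scheme.
Thus
\begin{equation}\label{eq:transform}
\chi(T)=\tau+\delta\,T^*_\chi\qquad\text{and}\qquad\chi(F)=\sqrt{-\Delta}\,F^*_\chi\qquad(\chi\neq\chi_0).
\end{equation}
The Galois action also shows that $T^*$ is invariant under $\chi\mapsto\chi^c$ whenever $\gcd(c,v)=1$.

We need a form of Parseval's identity that ignores the identity element.
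For a nontrivial finite abelian group $A$ and $X\in\C[A]$, let
\[
V(X)=\frac{1}{2(|A|-1)}\sum_{y,z\in A\setminus\{0\}}|X_y-X_z|^2.
\]
This is the squared distance from $X$ to the span of $[0]$ and $A$.
In particular, $V(X)=\sum_z|X_z|^2$ if $X_{-z}=-X_z$ for all $z$.
The Fourier transform multiplies squared lengths by $|A|$ and carries this span to the corresponding span for $\wh{A}$, so
\begin{equation}\label{eq:parseval}
V(\wh{X})=|A|\,V(X).
\end{equation}

\begin{lemma}\label{lem:moments}
We have
\begin{gather}
\delta\delta^*=v,\qquad \Delta\Delta^*=v^2,\label{eq:products}\\
k=\tau-\tau^*\delta,\qquad k^*=\tau^*-\tau\delta^*,\label{eq:valency}\\
k+\delta k^*+\tau(v-1)=0,\label{eq:first}\\
vk=\Delta k^*,\qquad \Delta\ell=\delta^2\ell^*.\label{eq:second}
\end{gather}
\end{lemma}
\begin{proof}
Fourier inversion and \eqref{eq:transform} give, for $z\neq 0$,
\[
vT_z=k-\tau+\delta\,z(T^*)\qquad\text{and}\qquad vF_{-z}=\sqrt{-\Delta}\,z(F^*).
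\]
Comparing these with the dual form of \eqref{eq:transform} yields \eqref{eq:products} and the first equation of \eqref{eq:valency}; the second is its dual.
Equation \eqref{eq:first} says that $\sum_\chi\chi(T)=0$.
Applying \eqref{eq:parseval} to $F$ and $T$ gives $\Delta k^*=vk$ and $\delta^2k^*\ell^*=vk\ell$, and \eqref{eq:second} follows.
\end{proof}

\section{Algebraic number theory}\label{sec:numbers}

In Sections \ref{sec:numbers}--\ref{sec:power} we assume that the scheme defined by $D$ is primitive.
Here we determine the field $L=\Q(\sqrt{-\Delta})$, which by \eqref{eq:products} is the same for the scheme and its dual.
We do so by taking valuations in Lemma \ref{lem:moments}.
Moment equations for sums and differences of Galois conjugate values are treated in a similar way, for Weil sums, by Katz and Wong \cite{Katz-Wong}.
We write $\nu_r$ for the $r$-adic valuation.

\begin{lemma}\label{lem:primitive}
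The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:generate} Each class generates $G$, and $\tau^*\neq 0$.
\item\label{it:divide} Every prime divisor of $v$ divides both $\delta$ and $\delta^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgroup generated by a class $X$ is the support of $([0]+X)^v\in\cA$, so it is $G$.
If $\tau^*=0$, then $\tau=k$ by \eqref{eq:valency}, so the characters in $S^*$ are trivial on $T$, which is impossible.

For \ref{it:divide}, duality lets us consider $\delta^*$ only.
Let $z\in G$ have prime order $r$, and suppose that $r\nmid\delta^*$.
For each $y\in G$, the integers $y(T^*)$ and $(y+z)(T^*)$ are congruent modulo $1-\exp(2\pi i/r)$, and hence modulo $r$.
Let $U$ be whichever of $T$ and $S$ does not contain $z$.
The values of $y(T^*)$ on $T$ and on $S$ differ by $\delta^*$, so
\[
U=\{y\in G: y(T^*)\not\equiv z(T^*)\pmod r\},
\]
and therefore $U+z=U$.
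The stabilizer of $U$ under translation is the set of elements at which $U^2\in\cA$ has coefficient $|U|$, so it is a union of $\{0\}$ and classes.
It contains $z$, and it is proper because $0\notin U$.
This contradicts primitivity.
\end{proof}

\begin{lemma}\label{lem:ramified}
Let $p$ be a prime that ramifies in $L$.
Write $G=P\times H$, where $P$ is the Sylow $p$-subgroup, and let $h=|H|$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:orders} Every element of $T$ or $T^*$ has order divisible by $p$, and by $4$ if $L=\Q(i)$.
\item\label{it:count} We have $|T\cap P|=\tau-\tau^*\delta/h$ and $|T^*\cap\wh{P}|=\tau^*-\tau\delta^*/h$.
\item\label{it:congruence} If a prime $r$ divides $h$, then $\ell\equiv\ell^*\equiv-1\pmod r$.
If $h$ is even, then $\ell\equiv\ell^*\equiv-1\pmod 4$.
\item\label{it:ratio} There is an integer $j$ with $\ell/\ell^*=\delta^2/\Delta=p^j$.
\end{enumerate}
\end{lemma}
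\begin{proof}
If an element of $T$ or $T^*$ has order $o$, then $L$ is contained in the $o$th cyclotomic field.
This proves \ref{it:orders}.
In particular, $\psi(D)=\tau/2$ for every nonprincipal $\psi\in\wh{H}$, where we identify $\wh{G}$ with $\wh{P}\times\wh{H}$.
Fourier inversion on $H$ and \eqref{eq:valency} now give, for $z\in H$,
\[
|D\cap(P+z)|=
\begin{cases}
\tau/2-\tau^*\delta/(2h) & \text{if $z=0$,}\\
-\tau^*\delta/(2h) & \text{if $z\neq 0$.}
\end{cases}
\]
The first case and its dual prove \ref{it:count}.

Let $r$ be a prime divisor of $h$.
Since $\nu_r(h)=\nu_r(\delta)+\nu_r(\delta^*)$, the second case and Lemma \ref{lem:primitive}\ref{it:divide} give $\nu_r(\tau^*)\geq\nu_r(2\delta^*)\geq\nu_r(2r)$.
Dually, $\nu_r(\tau)\geq\nu_r(2r)$.
The same bound then holds for $k$ and $k^*$ by \eqref{eq:valency}, and it holds for $v=\delta\delta^*$.
This proves \ref{it:congruence}.

By \eqref{eq:products}, every prime divisor of $\delta$ or $\Delta$ divides $v$.
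So \ref{it:ratio} follows from \eqref{eq:second} and \ref{it:congruence}.
\end{proof}

\begin{proposition}\label{prop:field}
Exactly one prime $p$ ramifies in $L$.
In the notation of Lemma \ref{lem:ramified}, the number $h$ is odd and one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $p=2$, $L=\Q(i)$, $k=k^*$, and $\Delta=\delta^2=v$; or
\item $p\equiv 3\pmod 4$, $L=\Q(\sqrt{-p})$, and $j$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $2$ ramifies, and apply Lemma \ref{lem:ramified} with $p=2$.
Then $v$ is even.
So are $k$ and $k^*$, and hence $\ell$ and $\ell^*$ are odd and $j=0$.
Thus $\Delta=\delta^2$ and $k=k^*$, and \eqref{eq:second} gives $\Delta=v$.

Otherwise some odd prime $p$ ramifies.
As $\Delta=\delta^2/p^j$, the integer $j$ is odd and $L=\Q(\sqrt{-p})$.
Since $2$ does not ramify, $p\equiv 3\pmod 4$.
If $h$ were even, then $\ell\equiv\ell^*\equiv-1\pmod 4$, contrary to $\ell/\ell^*=p^j$.
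\end{proof}

We keep the notation $p$, $P$, $H$, $h$, and $j$ in the next two sections.

\section{Hall subgroups}\label{sec:hall}

In this section we show that $H$ is trivial.
The main tool compares the scheme with its restriction to a Hall subgroup.
For the set $T$, the underlying idea is that of the theorems of McFarland \cite{McFarland} and Ma \cite{SLMa} on sub-difference sets and on subsets of partial difference sets.
We apply it to $F$ as well, and give the argument in full.

\begin{lemma}\label{lem:hall}
Let $G=A\times N$, where $P\leq A$ and $\gcd(|A|,|N|)=1$.
Put $u=\gcd(\delta,|N|)$ and $u^*=\gcd(\delta^*,|N|)$, so that $uu^*=|N|$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:hallratio} We have $|A|\cdot|T\cap A|=(\Delta/u^2)\cdot|T^*\cap\wh{A}|$.
\item\label{it:halltrivial} If there are $z\in A$ and $\varphi\in\wh{A}$ with $z+N\subseteq S$ and $\varphi\wh{N}\subseteq S^*$, then $N$ is trivial.
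\end{enumerate}
\end{lemma}
\begin{proof}
Let $(X,c,\gamma)$ be either $(T,\tau,\delta)$ or $(F,0,\sqrt{-\Delta})$, and let $(X^*,c^*,\gamma^*)$ be the corresponding triple for the dual scheme.
Then $|\gamma\gamma^*|=v$, and Lemma \ref{lem:ramified}\ref{it:ratio} shows that $\gamma^2/u^2$ is an integer prime to $|N|$.
Let $X_A$ and $X^*_A$ be the restrictions of $X$ to $A$ and of $X^*$ to $\wh{A}$.
Define $W\in\Q[\wh{A}]$ by
\[
W_\chi=\frac{1}{u^*}\sum_{\psi\in\wh{N}}X^*_{\chi\psi}.
\]
For nonprincipal $\chi\in\wh{A}$, equation \eqref{eq:transform} gives
\begin{equation}\label{eq:restriction}
\chi(X_A)=\frac{1}{|N|}\sum_{\psi\in\wh{N}}(\chi\psi)(X)=c+\frac{\gamma}{u}\,W_\chi.
\end{equation}
So $(\gamma^2/u^2)W_\chi^2$ is an integer.
The denominator of $W_\chi$ divides $|N|$, and it follows that $W_\chi\in\Z$.

The characters $\chi\psi$ and $\chi\psi^{-1}$ are Galois conjugate, so both or neither lie in $T^*$.
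As $|N|$ is odd, this pairs off the nonprincipal $\psi$ and shows that $W_\chi\equiv X^*_\chi\pmod 2$.
We deduce that
\begin{equation}\label{eq:inequality}
V(W)\geq V(X^*_A).
\end{equation}
Indeed, if $X=F$, then both elements change sign under $\chi\mapsto\chi^{-1}$, and $|W_\chi|\geq|F^*_\chi|$.
If $X=T$, then
\begin{equation}\label{eq:pairs}
|W_\chi-W_{\chi'}|\geq|T^*_\chi-T^*_{\chi'}|
\end{equation}
for all nonprincipal $\chi,\chi'\in\wh{A}$.

By \eqref{eq:parseval} and \eqref{eq:restriction}, we have $|A|\,V(X_A)=|\gamma/u|^2\,V(W)$.
The same reasoning for the dual scheme gives $|A|\,V(X^*_A)\geq|\gamma^*/u^*|^2\,V(X_A)$.
Since $|\gamma/u|\cdot|\gamma^*/u^*|=|A|$, these two relations imply $V(X^*_A)\geq V(W)$.
So equality holds in \eqref{eq:inequality}, and $|A|\,V(X_A)=|\gamma/u|^2\,V(X^*_A)$.
For $X=F$ this is \ref{it:hallratio}.

Now take $X=T$, and let $z$ and $\varphi$ be as in \ref{it:halltrivial}.
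Equality holds throughout \eqref{eq:pairs}.
Since $W$ has nonnegative coefficients and $W_\varphi=T^*_\varphi=0$, we get $W_\chi=T^*_\chi$ for all nonprincipal $\chi\in\wh{A}$.
At $\chi_0$ both sides vanish, by Lemma \ref{lem:ramified}\ref{it:orders}.
So $W=T^*_A$, and
\[
\tau^*=z(T^*)=u^*z(W)=u^*z(T^*_A)=\frac{u^*}{|N|}\sum_{y\in N}(z+y)(T^*)=u^*\tau^*.
\]
Lemma \ref{lem:primitive}\ref{it:generate} now gives $u^*=1$, and then Lemma \ref{lem:primitive}\ref{it:divide} gives $|N|=1$.
\end{proof}

We also need to know that a certain equation in prime powers has no solution.

\begin{lemma}\label{lem:diophantine}
Let $r\neq p$ be a prime, and let $u$ and $w$ be powers of $r$ with $1<u<w$.
Let $b$ and $c$ be powers of $p$, with exponents in $\Z$, such that $b<c$ and $bc>1$.
Then
\[
(uw-1)(c-b)\neq(bc-1)(w-u).
\]
\end{lemma}
\begin{proof}
Suppose that the two sides are equal.
Since $w-u<uw-1$, we have $c-b<bc-1$, and so $b>1$.
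Write $c=bp^s$, and put
\[
g=\gcd(bc-1,p^s-1),\qquad\alpha=\frac{bc-1}{g},\qquad\beta=\frac{p^s-1}{g}.
\]
Then $b\beta(uw-1)=\alpha(w-u)$ with $\gcd(\alpha,b\beta)=1$.
So there is a positive integer $\mu$ with $w-u=b\beta\mu$ and $uw-1=\alpha\mu$.
Now $u$ divides $w-u$ and is prime to $b\mu$, so $u\mid\beta$, and in particular $u\leq\beta<p^s$.
Also $\mu(\alpha-b\beta u)=u^2-1$, so
\begin{equation}\label{eq:squeeze}
0<\alpha-b\beta u<u^2.
\end{equation}
On the other hand, $g(\alpha-b\beta u)=bp^s(b-u)+bu-1$, and $u\neq b$.
If $u>b$, this number is negative, because $u<p^s$.
If $u<b$, it exceeds $bp^s$, so that $\alpha-b\beta u>b\beta>u^2$.
Both cases contradict \eqref{eq:squeeze}.
\end{proof}

\begin{proposition}\label{prop:pgroup}
The group $G$ is a $p$-group.
\end{proposition}
Suppose that $H$ is nontrivial.
We reach a contradiction in three steps.

\begin{step}\label{step:one}
The prime $p$ is odd, and $h$ is a power of a prime $r$.
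\end{step}
\begin{proof}
If $p=2$, choose $z\in P$ and $\varphi\in\wh{P}$ of order $2$.
By Lemma \ref{lem:ramified}\ref{it:orders}, we may apply Lemma \ref{lem:hall}\ref{it:halltrivial} with $A=P$ and $N=H$, and so $H$ is trivial.
Hence $p$ is odd.
Write $H=H_r\times N$, where $H_r$ is a nontrivial Sylow $r$-subgroup, and choose nonidentity elements $z\in H_r$ and $\varphi\in\wh{H_r}$.
The same two lemmas, now with $A=P\times H_r$, show that $N$ is trivial.
\end{proof}

\begin{step}\label{step:two}
Write $\delta=\varepsilon au$ and $\delta^*=\varepsilon a^*u^*$, where $\varepsilon=\pm1$, the numbers $a$ and $a^*$ are powers of $p$, and $u$ and $u^*$ are powers of $r$.
Put $b=a/p^j$ and $b^*=a^*p^j$.
Then
\begin{equation}\label{eq:diophantine}
\varepsilon(uu^*-1)(b^*-b)=(bb^*-1)(u-u^*).
\end{equation}
\end{step}
\begin{proof}
We have $aa^*=bb^*=|P|$, $uu^*=h$, and $\Delta=abu^2$.
The first equation of \eqref{eq:second}, and Lemma \ref{lem:hall}\ref{it:hallratio} with $A=P$, therefore read
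\begin{equation}\label{eq:tworatios}
b^*u^*k=auk^*\qquad\text{and}\qquad b^*\,|T\cap P|=a\,|T^*\cap\wh{P}|.
\end{equation}
Substitute \eqref{eq:valency} in the first of these.
Substitute Lemma \ref{lem:ramified}\ref{it:count} in the second, and multiply it by $h$.
The results are
\begin{align*}
b^*u^*\tau\,(1+\varepsilon bu)&=au\tau^*\,(1+\varepsilon b^*u^*),\\
b^*u^*\tau\,(u+\varepsilon b)&=au\tau^*\,(u^*+\varepsilon b^*).
\end{align*}
Since $\tau^*\neq 0$, we obtain $(1+\varepsilon bu)(u^*+\varepsilon b^*)=(u+\varepsilon b)(1+\varepsilon b^*u^*)$, which expands to \eqref{eq:diophantine}.
\end{proof}

\begin{step}
Equation \eqref{eq:diophantine} cannot hold.
\end{step}
\begin{proof}
We have $bb^*=|P|>1$, and $u,u^*>1$ by Lemma \ref{lem:primitive}\ref{it:divide}.
If the two sides of \eqref{eq:diophantine} are nonzero, then taking absolute values contradicts Lemma \ref{lem:diophantine}.
So $b=b^*$ and $u=u^*$, and \eqref{eq:tworatios} gives $k/k^*=p^j=\ell/\ell^*$.
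Since $k+\ell=k^*+\ell^*$, this forces $j=0$, whereas $j$ is odd by Proposition \ref{prop:field}.
This proves Proposition \ref{prop:pgroup}.
\end{proof}

\section{Groups of prime power order}\label{sec:power}

We now know that $v=p^m$ for some $m$, and we treat the two cases of Proposition \ref{prop:field} in turn.

\begin{proposition}[{\bf Even order}]\label{prop:even}
If $p=2$, then $v=4^n$ with $n\geq 3$.
\end{proposition}
\begin{proof}
We have $v=\delta^2$, so it suffices to show that $|\delta|>4$.
Since $k=k^*$, equation \eqref{eq:first} gives $k=\tau(1-\delta)$.

The elements that have an odd coefficient in $D^2$ lie in the proper subgroup $2G$, because $D^2\equiv\sum_{z\in D}[2z]\pmod 2$.
They do not include $0$, because $D\cap-D=\emptyset$.
So they form a union of classes, which is empty by Lemma \ref{lem:primitive}\ref{it:generate}.
Hence $|D|$ is even, and $k$ is a multiple of $4(1-\delta)$.

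If $|\delta|\leq 4$, then $0<k<\delta^2-1$ leaves only $\delta=4$, $k=12$, $\tau=-4$, and $\ell=3$.
But then $\chi(S)=-1-\tau=\ell$ for $\chi\in S^*$, so $S$ lies in the kernel of $\chi$.
This contradicts Lemma \ref{lem:primitive}\ref{it:generate}.
\end{proof}

\begin{proposition}[{\bf Odd order}]\label{prop:odd}
If $p$ is odd, then the scheme or its dual has the parameters described in Theorem \ref{thm:odd}.
\end{proposition}
\begin{proof}
Recall that $p\equiv 3\pmod 4$ and that $j$ is odd.
Passing to the dual scheme changes the sign of $j$, so we may assume that $j>0$.
Then $\ell>\ell^*$ and $k<k^*$.
The ratio $k/k^*=\Delta/v$ is a power of $p$, so it equals $p^{j-s}$ for some integer $s>j$.
The equation $\ell=p^j\ell^*$ becomes $v-1-k=p^j(v-1)-p^sk$, that is,
\begin{equation}\label{eq:k}
k=\frac{(p^m-1)(p^j-1)}{p^s-1}.
\end{equation}
It follows that $p^s-1$ divides $(p^{\gcd(s,m)}-1)(p^{\gcd(s,j)}-1)$.
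If $s$ did not divide $m$, both exponents would be at most $s/2$, and the product would be smaller than $p^s-1$.
So $m=st$ for some positive integer $t$.

Now $\Delta=p^{s(t-1)+j}$ and $\delta^2=p^j\Delta$.
Thus $s(t-1)$ is even and $\delta=\varepsilon p^{s(t-1)/2+j}$ with $\varepsilon=\pm1$.
From \eqref{eq:first} and \eqref{eq:k} we get
\begin{equation}\label{eq:tau}
\tau=-\frac{(p^j-1)\bigl(1+\varepsilon p^{s(t+1)/2}\bigr)}{p^s-1}.
\end{equation}

Suppose that $t$ is even.
Then $s$ is even, and with $x=\varepsilon p^{s/2}$ we have
\[
\tau=-\frac{p^j-1}{x-1}\cdot\frac{x^{t+1}+1}{x+1}.
\]
The second fraction is an odd integer, $x-1$ is even, and $p^j-1\equiv 2\pmod 4$.
So $\nu_2(\tau)\leq 0$, although $\tau$ is even.
Hence $t$ is odd.

If $\varepsilon=1$, then \eqref{eq:tau} shows that $p^s-1$ divides $2(p^j-1)$, which is smaller.
So $\varepsilon=-1$.
In the notation of Theorem \ref{thm:odd}, we have found that
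\[
\frac{k}{2}=d\cdot\frac{Q^t-1}{Q-1},\qquad\frac{\tau}{2}=d\cdot\frac{RQ-1}{Q-1}=e+Rd,\qquad\delta=-Rp^j,\qquad\Delta=R^2p^j.
\]
Then $\theta/2=e-R/2$, so the character values are those in \eqref{eq:values}.
Lastly, if $t=1$, then $\tau=k$, and so $\tau^*=0$ by \eqref{eq:valency}.
This is excluded by Lemma \ref{lem:primitive}\ref{it:generate}, so $t\geq 3$.
\end{proof}

\section{Constructions}\label{sec:constructions}

In this section we construct a scheme of every order that has not been excluded.

\subsection{Schemes of odd order}

Let $K$ be a finite field of order $Q$ with a nontrivial additive character $\psi$, and let $t\geq 3$ be odd.
We index the coordinates of $K^t$ by $\Z/t\Z$.
Our schemes are pullbacks of imprimitive schemes on $K$ along a map $K^t\setminus\{0\}\to\Ku$ that is compatible with the Fourier transform.
This is in the spirit of the recursive construction of skew Hadamard difference sets by Weng, Qiu, Wang, and Xiang \cite{WQWX}.
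The map is defined separately on each cell of a partition.

Call a subset $J$ of $\Z/t\Z$ {\it sparse} if $J\cap(J+1)=\emptyset$.
For sparse $J$, let $I(J)$ be the complement of $J\cup(J+1)$.
It has odd size $t-2|J|$, and in particular it is not empty.
Put
\begin{align*}
C_J&=\{x\in K^t: \text{$x_i=0$ for $i\in J$, and $x_i\neq 0$ for $i\in I(J)$}\},\\
C'_J&=\{y\in K^t: \text{$y_i=0$ for $i\in J+1$, and $y_i\neq 0$ for $i\in I(J)$}\}.
\end{align*}

\begin{lemma}\label{lem:cells}
As $J$ runs through the sparse sets, the sets $C_J$ partition $K^t\setminus\{0\}$, and so do the sets $C'_J$.
\end{lemma}
\begin{proof}
None of these sets contains $0$.
For $x\in K^t$ and $J\subseteq\Z/t\Z$, the statement that $J$ is sparse and $x\in C_J$ is equivalent to the following rule holding for every $i$:
\[
i\in J\iff\text{$x_i=0$ and $i-1\notin J$}.
\]
If $x_{i_0}\neq 0$, then the rule for $i_0$ says only that $i_0\notin J$.
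The rules for $i_0+1,\ldots,i_0+t-1$ then decide, one after another, whether these indices lie in $J$.
So there is exactly one $J$ for each $x\neq 0$.
For the sets $C'_J$, apply the same argument to $J+1$, going around the cycle in the opposite direction.
\end{proof}

For each sparse $J$, fix signs $\sigma_i=\sigma_i(J)\in\{\pm1\}$ for $i\in I(J)$ whose sum is $1$.
Define $\Lambda,\Lambda'\colon K^t\setminus\{0\}\to\Ku$ by
\[
\Lambda(x)=\prod_{i\in I(J)}x_i^{\sigma_i}\quad(x\in C_J),\qquad
\Lambda'(y)=\prod_{i\in I(J)}(\sigma_iy_i)^{\sigma_i}\quad(y\in C'_J).
\]
Both maps commute with multiplication by scalars in $\Ku$.
So they are surjective, and all their fibers have size $(Q^t-1)/(Q-1)$.

\begin{lemma}\label{lem:lift}
Let $R=Q^{(t-1)/2}$.
For every function $f\colon\Ku\to\C$ and every nonzero $y\in K^t$, we have
\[
\sum_{x\neq 0}f(\Lambda(x))\,\psi(x\cdot y)=R\sum_{a\in\Ku}f(a)\,\psi(a\Lambda'(y))+\frac{R-1}{Q-1}\sum_{a\in\Ku}f(a).
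\]
\end{lemma}
\begin{proof}
By linearity we may assume that $f$ is a multiplicative character.
If $f$ is principal, both sides equal $-1$.
Otherwise, let $g(f)=\sum_{a\in\Ku}f(a)\psi(a)$ be its Gauss sum.
We use the identities
\[
\sum_{a\in\Ku}f(a)\psi(ac)=\conj{f}(c)\,g(f)\qquad\text{and}\qquad g(f)\,g(\conj{f})=f(-1)\,Q
\]
from \cite[Chapter 5]{Lidl-Niederreiter}, where $c\in K$ and $\conj{f}(0)=0$.
The sum over a single cell $C_J$ is a product of sums over the coordinates.
It vanishes unless $y\in C'_J$.
If $y\in C'_J$ and $|I(J)|=2n+1$, then exactly $n$ of the signs $\sigma_i$ are negative, and the sum is
\[
Q^{|J|}\,g(f)^{n+1}g(\conj{f})^{n}\prod_{i\in I(J)}\conj{f}(y_i^{\sigma_i})=Q^{|J|+n}\,g(f)\,\conj{f}(\Lambda'(y)).
\]
Since $|J|+n=(t-1)/2$, this is the right-hand side of the asserted identity.
Lemma \ref{lem:cells} completes the proof.
\end{proof}

\begin{proposition}\label{prop:oddconstruction}
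The schemes described in Theorem \ref{thm:odd} exist.
\end{proposition}
\begin{proof}
Take $|K|=Q=p^s$, and choose an additive subgroup $B$ of $K$ of order $p^j$.
Let $D_0\subseteq B$ correspond to the nonzero squares under some additive isomorphism $B\cong\F_{p^j}$.
Since $p^j\equiv 3\pmod 4$, the set $B\setminus\{0\}$ is the disjoint union of $D_0$ and $-D_0$.
By the evaluation of quadratic Gauss sums \cite[Theorem 5.15]{Lidl-Niederreiter}, each nonprincipal character of $B$ takes one of the values $(-1\pm\sqrt{-p^j})/2$ on $D_0$.
As $B\neq K$, some nonprincipal character of $K$ is trivial on $B$.
So the values of $\sum_{a\in D_0}\psi(ac)$ for $c\in\Ku$ are exactly $d$ and $(-1\pm\sqrt{-p^j})/2$.

Let $G=K^t$ and $D=\Lambda^{-1}(D_0)$.
Then $|D|=d(Q^t-1)/(Q-1)$, the set $-D=\Lambda^{-1}(-D_0)$ is disjoint from $D$, and $S=\Lambda^{-1}(K\setminus B)$ is not empty.
Lemma \ref{lem:lift}, applied to the indicator function of $D_0$, shows that the character values of $D$ are the three numbers in \eqref{eq:values}.
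So $D$ defines a scheme by Lemma \ref{lem:three}.
The same lemma shows that it is primitive, because
\[
0<e+Rd=d\cdot\frac{Q^{(t+1)/2}-1}{Q-1}<|D|.\qedhere
\]
\end{proof}

\subsection{Schemes of even order}

Here we use Galois rings of characteristic $4$, as in \cite{Liebler-Mena,Ito-Munemasa-Yamada,JMa}.
We claim no novelty for these examples, and include the short calculation for completeness.

\begin{proposition}\label{prop:evenconstruction}
If $n\geq 3$, then $(\Z/4\Z)^n$ carries a primitive nonsymmetric three-class translation scheme.
\end{proposition}
\begin{proof}
Let $G$ be the additive group of the Galois ring of characteristic $4$ with residue field $K=\F_{2^n}$.
Write $\tilde{a}$ for the Teichm\"uller lift of $a\in K$, and $\Tr\colon G\to\Z/4\Z$ and $\tr\colon K\to\F_2$ for the traces.
We use the following standard facts \cite{HKCSS}.
Each unit is uniquely of the form $\tilde{a}(1+2\tilde{\xi})$ with $a\in\Ku$ and $\xi\in K$.
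The characters of $G$ are $\chi_y(x)=i^{\Tr(xy)}$ for $y\in G$.
The map $\Tr$ reduces to $\tr$ modulo $2$, and
\[
\Tr\bigl(\widetilde{a+b}\bigr)=\Tr(\tilde{a})+\Tr(\tilde{b})+2\tr(ab).
\]

Since $n\geq 3$, there is $\alpha\in K\setminus\F_2$ with $\tr(\alpha)=0$.
Choose $\beta\in K$ with $\tr(\beta)=1$ and $\tr(\alpha\beta)=0$.
Then $E=\{\xi\in K:\tr(\alpha\xi)=\tr(\beta\xi)=0\}$ has $2^{n-2}$ elements.
Put
\[
D=\{\tilde{a}(1+2\tilde{\xi}): a\in\Ku,\ \xi\in E\}.
\]
Negation replaces $\xi$ by $\xi+1$, and $1\notin E$, so $D\cap-D=\emptyset$.
The set $S$ contains the nonzero elements of $2G$.

If $y\in 2G$ is nonzero, then $\chi_y(D)=-2^{n-2}$.
If $y=\tilde{b}(1+2\tilde{\eta})$ is a unit, put $\kappa(a)=i^{\Tr(\tilde{a})}(-1)^{\tr(a\eta)}$.
Replacing $a$ by $a/b$, we get
\[
\chi_y(D)=\sum_{a\in\Ku}\kappa(a)\sum_{\xi\in E}(-1)^{\tr(a\xi)}=2^{n-2}\bigl(\kappa(\alpha)+\kappa(\beta)+\kappa(\alpha+\beta)\bigr).
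\]
Here $\kappa(\alpha+\beta)=\kappa(\alpha)\kappa(\beta)$.
Also $\kappa(\alpha)=\pm1$ and $\kappa(\beta)=\pm i$, and all four choices of signs occur as $\eta$ varies.
So the character values are $-2^{n-2}$ and $2^{n-2}(1\pm2i)$.
The nonreal ones give $\chi_y(T)=2^{n-1}<|T|$, so Lemma \ref{lem:three} shows that $D$ defines a primitive scheme.
\end{proof}

It remains only to collect our results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:odd}]
By Propositions \ref{prop:field} and \ref{prop:pgroup}, the order of a primitive nonsymmetric three-class translation scheme is a power of $2$ or of a prime $p\equiv 3\pmod 4$.
Propositions \ref{prop:even} and \ref{prop:evenconstruction} show that the powers of $2$ that occur are the numbers $4^n$ with $n\geq 3$.
Propositions \ref{prop:odd} and \ref{prop:oddconstruction} prove Theorem \ref{thm:odd}.
In particular, the odd orders that occur are the numbers $p^{st}$ with $p\equiv 3\pmod 4$, $s\geq 2$, and $t\geq 3$ odd.
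A positive integer has such a factorization $st$ exactly when it is neither a prime nor a power of $2$.
\end{proof}

\end{document}
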